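\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gd}{\mathsf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Preserving positivity beyond trees]{Preserving positivity beyond trees:
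multipartite graphs, triangle-free graphs, and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the functions that preserve positive semidefiniteness when applied
entrywise to matrices with zeros according to a graph. Among functions that
are smooth at the origin and vanish there, we determine for every $r$ the
preservers for nonnegative matrices on $r$-colorable graphs. They are the
functions $q(x)+x^{\lceil r/2\rceil}h(x)$, where $q$ is a polynomial of degree
less than $r/2$ with nonnegative coefficients and $h$ preserves positivity in
the fixed dimension $r$. The criterion is explicit, is detected by a single
graph, and gives the answer for almost every graph with clique number $r$. An
analogous statement holds for odd or even functions of real matrices. We also
determine these preservers for every triangle-free graph. Finally, we show
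that no effective classification exists once the diagonal is normalized: it is
undecidable whether a rational polynomial preserves positivity on correlation
matrices with zeros according to bipartite graphs, even of degree at most $400$.
\end{abstract}
\maketitle

\section{Introduction and main results}

A function $f$ acts entrywise on a matrix $A=(a_{ij})$ by
$f[A]:=(f(a_{ij}))$. By theorems of Schoenberg \cite{Schoenberg} and Rudin
\cite{Rudin}, the functions on $(-1,1)$ that preserve positive
semidefiniteness in every dimension are the power series with nonnegative
coefficients. The covariance and correlation matrices met in applications are
often sparse. This led Guillot, Khare, and Rajaratnam \cite{GKR} to ask what
replaces the Schoenberg--Rudin theorem when the zeros of $A$ are prescribed by
a graph, or by a family of graphs. They answered the question for trees.
The case of a single complete graph, with positive entries, was recently
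settled by Bouthat and Guillot \cite{BG}.

For graphs with chordless cycles, the literature has concentrated on the power
functions $x^\alpha$ \cite{GKR2,BG2}. Already there the answer depends on the
graph in a delicate way, and nonintegral thresholds occur on five vertices. We
show that the picture becomes rigid for functions that are smooth at the
origin, and we classify these preservers for a large class of graphs of every
clique number. We then show that the corresponding problem for correlation
matrices is algorithmically unsolvable.

Throughout, $0<R\leq\infty$ and $I$ is either $[0,R)$ or $(-R,R)$. Let
$\bp_n(I)$ be the set of positive semidefinite $n\times n$ matrices with
entries in $I$. For a graph $G$ on $n$ vertices, let $\bp_G(I)$ consist of
those $A\in\bp_n(I)$ with $a_{ij}=0$ whenever $i\neq j$ are not adjacent. A
function \emph{preserves} a set of matrices if $f[A]\succeq0$ for every $A$ in
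that set. When working with $\bp_G(I)$ we assume $f(0)=0$, so that $f[A]$
inherits the zeros of $A$. In the setting of \cite[Section 3]{GKR} this is
forced for every connected graph that is not complete.

We call $f:I\to\R$ \emph{regular} if it is continuous on $I$, and $C^\infty$
on $I\cap(-\epsilon,\epsilon)$ for some $\epsilon>0$. Polynomials and
convergent power series are regular. Let $K_r(m)$ be the complete $r$-partite
graph with parts of size $m$, and put
\[
T_r:=K_r(\lfloor r/2\rfloor+1).
\]
Thus $T_2$ is the $4$-cycle and $T_3$ is the octahedron. Our first main result
is the following.

\begin{utheorem}\label{thmA}
Let $r\geq2$, and let $f:I\to\R$ be regular with $f(0)=0$. Assume that either
\begin{enumerate}
\item[(a)] $I=[0,R)$ and $k:=\lceil r/2\rceil$, or
\item[(b)] $I=(-R,R)$, $f$ is odd or even, and $k:=r$.
\end{enumerate}
Put $c_j:=f^{(j)}(0)/j!$ and $g(x):=f(x)-\sum_{j<k}c_jx^j$. Let $G$ be any
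$r$-colorable graph containing $T_r$ as a subgraph. Then the following are
equivalent:
\begin{enumerate}
\item $f$ preserves $\bp_G(I)$;
\item $f$ preserves $\bp_H(I)$ for every $r$-colorable graph $H$;
\item $f$ preserves $\bp_{T_r}(I)$;
\item $c_j\geq0$ for $j<k$, and $g[uu^T]\succeq0$ for all $u\in(0,\sqrt R)^r$;
\item $c_j\geq0$ for $j<k$, and $g(x)/x^k$ preserves $\bp_r(I)$.
\end{enumerate}
If $f\in C^{2r-2}(0,R)$, then the condition on $g$ in \textup{(4)} is
equivalent to
\begin{equation}\label{Ehankel}
\Big(\big(x\tfrac{d}{dx}\big)^{i+j}g(x)\Big)_{i,j=0}^{r-1}\succeq0,
\qquad 0<x<R.
\end{equation}
\end{utheorem}

Theorem \ref{thmA} interpolates between the tree theorem of \cite{GKR} and the
theorem of Schoenberg and Rudin. On a complete graph, positive Taylor
coefficients of low degree can compensate for negative ones of high degree. On
$T_r$ the terms of degree less than $k$ compensate for nothing: they split
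off, and the remainder must preserve positivity on its own. For each $r$, the
hypothesis on $G$ holds for almost every graph with clique number $r$
(Corollary \ref{Calmost}).

For clique number $2$ we can treat every graph, with no parity assumption.

\begin{utheorem}\label{thmB}
Let $G$ be a triangle-free graph with at least one edge, and let $f:I\to\R$ be
regular with $f(0)=0$. Put $g(x):=f(x)-f'(0)x$ if $G$ contains an odd cycle,
or if $I=(-R,R)$ and $G$ contains a cycle. Otherwise put $g:=f$. Then $f$
preserves $\bp_G(I)$ if and only if $f'(0)\geq0$ and, for all $x,y\in(0,R)$,
\begin{equation}\label{Etri}
g(x)\geq0,\qquad g(\sqrt{xy})^2\leq g(x)g(y),\qquad
|g(-x)|\leq g(x)\ \text{ if }-x\in I.
\end{equation}
\end{utheorem}

For instance, on $[0,1)$ the polynomial $x+x^2-x^3/5$ preserves positivity for
every bipartite graph, and for no other triangle-free graph.

Schoenberg's theorem was originally a statement about \emph{correlation
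matrices}, that is, positive semidefinite matrices with unit diagonal. For the
family of all graphs, his theorem shows that this normalization leads to the
same power series. Our last main result shows that for sparse families the
normalization changes the nature of the problem.

\begin{utheorem}\label{thmC}
There is an algorithm that takes a Turing machine $M$ and outputs a polynomial
$p\in\Q[x]$, with $p(0)=0$ and $p(1)=1$, having the following properties.
\begin{enumerate}
\item If $M$ does not halt on the empty input, then $p[A]\succeq0$ for every
triangle-free graph $G$ and every correlation matrix $A\in\bp_G(\R)$.
\item If $M$ halts, then $p[A]\not\succeq0$ for some correlation matrix
$A\in\bp_G(\R)$, where $G$ is bipartite with maximum degree at most $400$.
\end{enumerate}
Hence, for any family of triangle-free graphs that contains all bipartite
graphs of maximum degree at most $400$, it is undecidable whether a given
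rational polynomial preserves the correlation matrices with zeros according to
the graphs in the family.
\end{utheorem}

A block matrix $\left(\begin{smallmatrix}\Id&B\\B^T&\Id\end{smallmatrix}\right)$
is positive semidefinite exactly when $\|B\|\leq1$. So it is also undecidable
whether a rational polynomial, applied entrywise, maps all real contractions
to contractions. In contrast, for a rational polynomial and $R=1$, the
criteria in Theorems \ref{thmA} and \ref{thmB} are decidable by Tarski's
theorem.

\begin{remark}
Theorems \ref{thmA} and \ref{thmB} do not cover fractional powers, and they
become false without some hypothesis at the origin. Indeed, $x^{3/2}$
satisfies (4) for $r=3$ in case (a), as well as \eqref{Etri}, but it fails to
preserve positivity for $T_3$ \cite{GKR2} and for some triangle-free graphs
\cite{BG2}. We also do not treat every graph of clique number $r\geq3$.
The matrices in Theorem \ref{thmC}(2) have entries of both signs.
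\end{remark}

Section \ref{S2} reviews earlier work and states the results we use. Theorems
\ref{thmA}, \ref{thmB}, and \ref{thmC} are proved in Sections \ref{S3},
\ref{S4}, and \ref{S5} respectively.\medskip

\noindent\emph{Notation:} Graphs are finite and simple, and subgraphs need not
be induced. If $f(0)=0$ and $f$ preserves $\bp_G(I)$, then $f$ preserves
$\bp_H(I)$ for every subgraph $H$ of $G$. We write $A\circ B$ for the
entrywise product, $A^{\circ k}$ for the entrywise power, ${\bf 1}$ for the
vector of ones, and $\cE:=x\,\frac{d}{dx}$.

\section{Literature review}\label{S2}

The starting point of this paper is the following characterization.

\begin{theorem}[Guillot, Khare, and Rajaratnam {\cite[Theorem A]{GKR}}]
Let $G$ be a tree with at least three vertices. A function
$f:[0,R)\to[0,\infty)$ with $f(0)=0$ preserves $\bp_G([0,R))$ if and only if
it is superadditive and $f(\sqrt{xy})^2\leq f(x)f(y)$ for all $x,y\in[0,R)$.
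\end{theorem}

The same authors determined the power functions that preserve
$\bp_G([0,\infty))$ for chordal graphs, cycles, and bipartite graphs
\cite{GKR2}. Bouthat and Guillot \cite{BG2} treated wheels, certain theta
graphs, and joins of a clique with a bipartite graph, and bounded the critical
exponent of planar graphs. They also showed that every power $\alpha\geq2$
works for triangle-free graphs, and that $2$ cannot be lowered. Functions
acting only on the off-diagonal entries were studied in \cite{GR}.

In fixed dimension, after work of Horn \cite{Horn}, FitzGerald and Horn
\cite{FH}, Vasudeva \cite{Vasudeva}, Belton, Guillot, Khare, and Putinar
\cite{BGKP}, and Khare and Tao \cite{KT}, the preservers of $\bp_n((0,R))$
were characterized in \cite{BG}. We need the following part of that work,
which rests on a criterion of Karlin.

\begin{theorem}[Bouthat and Guillot {\cite[Proposition 3.1]{BG}}]\label{TBG}
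Let $n\geq1$ and $h\in C^{2n-2}(0,R)$. Then $h[uu^T]\succeq0$ for all
$u\in(0,\sqrt R)^n$ if and only if
$(\cE^{i+j}h(x))_{i,j=0}^{n-1}\succeq0$ for all $x\in(0,R)$.
\end{theorem}

Every matrix in $\bp_G(\R)$ is a sum of positive semidefinite matrices
supported on cliques precisely when $G$ is chordal \cite{AHMR}. For
nonnegative matrices there is one more classical case.

\begin{theorem}[Berman and Grone \cite{BermanGrone}]\label{Tbip}
If $G$ is bipartite and $A\in\bp_G([0,\infty))$, then $A=YY^T$ for some matrix
$Y$ with nonnegative entries.
\end{theorem}

Each column of such a $Y$ has at most one nonzero entry in each of the two
color classes, since otherwise $A$ would have a positive entry at a non-edge.
The case $r=2$ of Theorem \ref{thmA}(a), and the case $g=f$ of Theorem
\ref{thmB}, follow quickly from this. The new content of those theorems lies
in the remaining cases.

We know of no earlier undecidability result for entrywise positivity
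preservers. Encoding a computation by local rules goes back to Berger's work
on tilings \cite{Berger}, and Hatami and Norine \cite{HN} proved a result in a
similar spirit for inequalities between homomorphism densities.

\section{Characterizing functions preserving positivity for multipartite
graphs}\label{S3}

The proof of Theorem \ref{thmA} has two halves. We show that a factor $x^k$
suffices to split any $r$-partite matrix into blocks of size at most $r$, and
that every Taylor term of degree less than $k$ can be removed from a
preserver. The two values of $k$ agree, and this makes the classification
exact.

\subsection{Decomposing Hadamard powers}

\begin{proposition}\label{Pdecomp}
Fix a proper $r$-coloring of a graph $H$, and let $A\in\bp_H(I)$. Put
$k=\lceil r/2\rceil$ if $I=[0,R)$, and $k=r$ if $I=(-R,R)$. Then $A^{\circ k}$
is a sum of matrices $xx^T$, where each $x$ has at most one nonzero coordinate
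in each color class.
\end{proposition}

\begin{proof}
Split the color classes into $k$ groups. Each group consists of one class if
$I=(-R,R)$, and of at most two classes if $I=[0,R)$. Let $U$ be the union of
the classes in one group, and list the vertices of $U$ first, so that
$A=\left(\begin{smallmatrix}A_U&B\\B^T&C\end{smallmatrix}\right)$. We can
write $A_U=YY^T$, where each column of $Y$ has at most one nonzero entry in
each class of the group. For one class this holds because $A_U$ is diagonal,
and for two classes it is Theorem \ref{Tbip}.

Put $Z:=(Y^+B)^T$, where $Y^+$ is the Moore--Penrose inverse. Since
$A\succeq0$, the range of $B$ lies in the range of $Y$, and
$C-ZZ^T=C-B^TA_U^+B\succeq0$. Therefore
\[
A=\begin{pmatrix}Y\\Z\end{pmatrix}\begin{pmatrix}Y\\Z\end{pmatrix}^T
+\begin{pmatrix}0&0\\0&C-ZZ^T\end{pmatrix}
\]
is a sum of matrices $xx^T$ in which $x$ has at most one nonzero coordinate in
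each class of the group. Now multiply entrywise the $k$ decompositions given
by the $k$ groups, and use $xx^T\circ yy^T=(x\circ y)(x\circ y)^T$.
\end{proof}

The next lemma is a version of the main theorem of \cite{BG} for regular
functions. Its proof combines their descent argument with the integration
trick of \cite{FH}, in the form given in \cite{KT}.

\begin{lemma}\label{Lrankone}
Let $h:I\to\R$ be regular, and odd or even if $I=(-R,R)$. If
$h[uu^T]\succeq0$ for all $u\in(0,\sqrt R)^n$, then $h$ preserves $\bp_n(I)$.
\end{lemma}

\begin{proof}
The averages $\int h(sx)\phi(s)\,ds$, where $\phi$ is a smooth probability
density supported in $(1-\epsilon,1)$, satisfy the same hypotheses. They lie
in $C^\infty(I)$ and tend to $h$ pointwise as $\epsilon\to0$. So we may assume
$h\in C^\infty(I)$. By continuity and parity, $h[uu^T]\succeq0$ whenever
$uu^T\in\bp_n(I)$. This settles the case $n=1$, and we proceed by induction.

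Let $q$ be a real polynomial of degree at most $n-2$, and put
\[
\psi:=q(\cE)^2\cE h=x\,q(\cE+1)^2h'.
\]
By Theorem \ref{TBG}, $\cE\psi=(\cE q(\cE))^2h\geq0$ on $(0,R)$. As
$\psi(0)=0$, we get $\psi\geq0$ there. Since $q$ is arbitrary,
$(\cE^{i+j}h')_{i,j=0}^{n-2}\succeq0$ on $(0,R)$. By Theorem \ref{TBG} and the
induction hypothesis, $h'$ preserves $\bp_{n-1}(I)$.

Given $A\in\bp_n(I)$, let $u$ be its last column divided by $\sqrt{a_{nn}}$,
with $u=0$ if $a_{nn}=0$. Then $uu^T\in\bp_n(I)$, and $A-uu^T$ is positive
semidefinite with zero last row and column. By the Schur product theorem,
\[
h[A]=h[uu^T]+\int_0^1(A-uu^T)\circ h'\big[tA+(1-t)uu^T\big]\,dt\succeq0.
\qedhere
\]
\end{proof}

\subsection{Removing Taylor terms}

The next result is the heart of Theorem \ref{thmA}. We add one short vector to
each color class, and rotate the classes by different small angles so that the
zero pattern is kept. The $r$ new vectors lie on a line. A finite difference
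along this line isolates one Taylor coefficient, and a Schur complement then
removes it.

\begin{proposition}\label{Ppeel}
Let $F:(-\rho,\rho)\to\R$ be regular with $F(0)=0$, and put
$\gamma_j:=F^{(j)}(0)/j!$. Let $j_1<\dots<j_m$ be the indices
$j\in\{1,\dots,r-1\}$ with $\gamma_j\neq0$. If $F$ preserves
$\bp_{K_r(m+1)}((-\rho,\rho))$, then all $\gamma_{j_l}$ are positive, and
\[
F[uu^T]-\sum_{l=1}^m\gamma_{j_l}(uu^T)^{\circ j_l}\succeq0
\qquad\text{for all }u\in(-\sqrt\rho,\sqrt\rho)^r.
\]
\end{proposition}

\begin{proof}
Fix a unit vector $\xi$ in an infinite-dimensional real Hilbert space. An
\emph{$n$-array} is a family of vectors $v_{s,i}$, for $1\leq s\leq r$ and
$1\leq i\leq n$, with $\|v_{s,i}\|^2<\rho$ and $v_{s,i}\perp v_{s,i'}$ for
$i\neq i'$. Define kernels
\[
\Phi_l(v,w):=F(\ip vw)-\sum_{i=1}^{l}\gamma_{j_i}\ip v\xi^{j_i}\ip w\xi^{j_i},
\qquad 0\leq l\leq m.
\]
We show by induction that $\Phi_l$ is positive semidefinite on every
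$(m+1-l)$-array. The case $l=0$ is the hypothesis. The case $l=m$, applied to
the $1$-array $v_{s,1}=u_s\xi$, is the desired inequality.

Let $l\geq1$, put $j:=j_l$, and let $(v_{s,i})$ be an $(m+1-l)$-array. Choose
a unit vector $e$ orthogonal to $\xi$ and to all $v_{s,i}$. Let $U_t$ be the
rotation that fixes $\{e,\xi\}^\perp$ pointwise and satisfies
\[
U_te=\frac{e+t\xi}{\sqrt{1+t^2}},\qquad U_t\xi=\frac{\xi-te}{\sqrt{1+t^2}}.
\]
Fix $\delta>0$ so small that $F$ is smooth near $[0,\delta^2]$. For small
$t>0$, put $w_s:=\delta(e+st\xi)$, which is a multiple of $U_{st}e$. The
vectors $U_{st}v_{s,i}$ and $w_s$ form an $(m+2-l)$-array, so $\Phi_{l-1}$ is
positive semidefinite on them. For $v\perp e$ we have
\begin{equation}\label{Einner}
\ip{w_s}{\xi}=\delta st,\qquad
\ip{w_s}{w_{s'}}=\delta^2(1+ss't^2),\qquad
\ip{w_s}{U_{s't}v}=\frac{\delta(s-s')t\,\ip v\xi}{\sqrt{1+(s't)^2}}.
\end{equation}

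Since $j+1\leq r$, we can form the normalized $j$th difference with
coefficients
\[
\lambda_s:=(\delta t)^{-j}(-1)^{j+1-s}\binom{j}{s-1},\qquad 1\leq s\leq j+1.
\]
It annihilates the terms subtracted from $F$ in $\Phi_{l-1}(w_s,\cdot)$,
because these are polynomials in $s$ of degree less than $j$. By
\eqref{Einner} and the smoothness of $F$, as $t\to0$,
\begin{align*}
\sum_s\lambda_s\Phi_{l-1}(w_s,U_{s't}v)&\longrightarrow F^{(j)}(0)\ip v\xi^j,\\
\sum_{s,s'}\lambda_s\lambda_{s'}\Phi_{l-1}(w_s,w_{s'})&\longrightarrow
\delta^{-2j}\,\partial_x^j\partial_y^jF\big(\delta^2(1+xy)\big)\Big|_{x=y=0}
=j!\,F^{(j)}(\delta^2).
\end{align*}
Also $U_{st}v_{s,i}\to v_{s,i}$, and $F$ is continuous. Let $X$ be the matrix
of $\Phi_{l-1}$ on $(v_{s,i})$, and let $z$ be the vector with coordinates
$\ip{v_{s,i}}\xi^j$. Letting $t\to0$ and then $\delta\to0$ gives
\[
\begin{pmatrix}X&j!\,\gamma_jz\\ j!\,\gamma_jz^T&(j!)^2\gamma_j\end{pmatrix}
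\succeq0.
\]
Hence $\gamma_j>0$, and the Schur complement $X-\gamma_jzz^T$ is positive
semidefinite. This is the matrix of $\Phi_l$ on $(v_{s,i})$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmA}]
Clearly $(2)\Rightarrow(1)\Rightarrow(3)$, and the last assertion of the
theorem is Theorem \ref{TBG}.\medskip

\noindent{\bf (3) $\Rightarrow$ (4).} In case (b), parity implies that at most
$\lfloor r/2\rfloor$ of $c_1,\dots,c_{r-1}$ are nonzero. So Proposition
\ref{Ppeel} applies to $F=f$ and gives (4).

In case (a), put $F(y):=f(y^2)$ on $(-\sqrt R,\sqrt R)$. If
$A\in\bp_{T_r}((-\sqrt R,\sqrt R))$, then $A\circ A\in\bp_{T_r}([0,R))$, so
$F[A]=f[A\circ A]\succeq0$. The Taylor polynomial of $F$ of degree $r-1$ is
$\sum_{j<k}c_jy^{2j}$, because $2j\leq r-1$ exactly when
$j<\lceil r/2\rceil$. It has at most $k-1\leq\lfloor r/2\rfloor$ nonzero
terms. By Proposition \ref{Ppeel}, $c_j\geq0$ for $j<k$, and
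$(g(u_s^2u_{s'}^2))_{s,s'=1}^r\succeq0$ whenever all $u_s^4<R$. This is
(4).\medskip

\noindent{\bf (4) $\Rightarrow$ (5).} By Taylor's theorem, $h(x):=g(x)/x^k$
extends to a regular function on $I$. In case (b) it is odd or even. For
$u\in(0,\sqrt R)^r$, the matrices $h[uu^T]$ and $g[uu^T]$ are congruent via a
diagonal matrix. Now apply Lemma \ref{Lrankone}.\medskip

\noindent{\bf (5) $\Rightarrow$ (2).} Let $H$ be $r$-colorable and
$A\in\bp_H(I)$. By Proposition \ref{Pdecomp},
\[
f[A]=\sum_{j=1}^{k-1}c_jA^{\circ j}+A^{\circ k}\circ h[A]
=\sum_{j=1}^{k-1}c_jA^{\circ j}+\sum_x xx^T\circ h[A],
\]
where each $x$ has at most $r$ nonzero coordinates. The principal submatrix of
$h[A]$ on the support of $x$ is positive semidefinite by (5). Hence so is
every term of the sum.
\end{proof}

\begin{corollary}\label{Calmost}
Fix $r\geq2$. Among the labeled graphs $G$ on $n$ vertices with clique number
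$r$, the proportion to which Theorem \ref{thmA} applies tends to $1$ as
$n\to\infty$.
\end{corollary}

\begin{proof}
Almost all $K_{r+1}$-free graphs are $r$-colorable, by a theorem of Kolaitis,
Pr\"omel, and Rothschild \cite{KPR}. Counting the subgraphs of a Tur\'an graph
shows that there are at least $2^{(1-1/r+o(1))n^2/2}$ of them. The number of
graphs with no copy of $T_r$ is $2^{(1-1/(r-1)+o(1))n^2/2}$, by Erd\H{o}s,
Frankl, and R\"odl \cite{EFR}; for $r=2$ this holds because such graphs have
$o(n^2)$ edges. So almost all $K_{r+1}$-free graphs are $r$-colorable and
contain $T_r$.
\end{proof}

\begin{remark}
Theorem \ref{thmA} turns every sharp result in fixed dimension into a sharp
result for matrices of all sizes. For example, by \cite{BGKP} the polynomial
$1+x+\dots+x^{r-1}-\epsilon x^r$ preserves $\bp_r([0,1))$ if and only if
$\epsilon\leq(\binom{2r}{r}-1)^{-1}$. Taking $r=3$, the polynomial
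$cx+x^2+x^3+x^4-\epsilon x^5$ preserves $\bp_H([0,1))$ for all $3$-colorable
$H$ if and only if $c\geq0$ and $\epsilon\leq1/19$. Increasing $c$ does not
help.
\end{remark}

\section{Characterization for triangle-free graphs}\label{S4}

A single cycle is enough to remove the linear term of a preserver.

\begin{proposition}\label{Pcycle}
Let $C$ be a cycle of length $m+2\geq4$, where $m$ is odd if $I=[0,R)$. If $f$
is regular, vanishes at $0$, and preserves $\bp_C(I)$, then
$g(x):=f(x)-f'(0)x$ satisfies \eqref{Etri}.
\end{proposition}

\begin{proof}
Let $P$ be the $m\times m$ matrix of the quadratic form
$\sum_{i<m}(z_i+z_{i+1})^2$. It is tridiagonal with nonnegative entries, and
its kernel is spanned by $\nu:=((-1)^i)_{i=1}^m$. For $\epsilon>0$, let
$w_1,\dots,w_m$ be a basis of $\R^m$ with Gram matrix $P+\epsilon\Id$. The
dual basis $(w_i^*)$ has Gram matrix $(P+\epsilon\Id)^{-1}$. Fix
$x,y\in(0,R)$ and put
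\[
v_1:=\sqrt x\,\frac{w_1^*}{\|w_1^*\|},\qquad
v_2:=\pm\sqrt y\,\frac{w_m^*}{\|w_m^*\|},
\]
where only the sign $+$ is used if $I=[0,R)$. Since
$\epsilon(P+\epsilon\Id)^{-1}\to\nu\nu^T/m$, we have
$\ip{v_1}{v_2}\to\pm(-1)^{m-1}\sqrt{xy}$ as $\epsilon\to0$.

Fix a small $\epsilon$. For small $\delta>0$, the Gram matrix of
$v_1,\delta w_1,\dots,\delta w_m,v_2$ lies in $\bp_C(I)$. Apply $f$ to it,
divide the rows and columns of the $w_i$ by $\delta$, and let $\delta\to0$.
The limit is the positive semidefinite matrix
\[
f'(0)\,X+\big(g[A]\oplus{\bf 0}_{m\times m}\big),
\]
where $X$ is the Gram matrix of $v_1,v_2,w_1,\dots,w_m$, and $A$ is that of
$v_1,v_2$. The $w_i$ span $\R^m$, so every vector in $\R^2$ extends to a null
vector of $X$. Therefore $g[A]\succeq0$. Letting $\epsilon\to0$ gives
\eqref{Etri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $k:=2$ in the cases where the theorem subtracts the linear term, and
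$k:=1$ otherwise. Suppose $f$ preserves $\bp_G(I)$. Testing on one edge shows
that $f$ satisfies \eqref{Etri}, and in particular $f'(0)\geq0$. This proves
necessity for $k=1$. For $k=2$, apply Proposition \ref{Pcycle} to a suitable
cycle of $G$.

Conversely, assume $f'(0)\geq0$ and \eqref{Etri}, and put $h(x):=g(x)/x^k$. By
Lemma \ref{Lrankone}, $h$ preserves $\bp_2([0,R))$. As $|h(-x)|\leq h(x)$
whenever $x>0$ and $-x\in I$, it preserves $\bp_2(I)$. Let $A\in\bp_G(I)$. As
in the proof of Theorem \ref{thmA}, it suffices to write $A^{\circ k}$ as a
sum of matrices $xx^T$ where $x$ has at most two nonzero coordinates.

If $k=1$, then either $G$ is bipartite and $A$ is nonnegative, or $G$ is a
forest, in which case conjugation by a diagonal matrix of signs makes $A$
nonnegative. So Theorem \ref{Tbip} applies. If $k=2$, then after deleting zero
rows and rescaling, $A$ is the Gram matrix of unit vectors. The neighbors of a
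vertex $i$ are pairwise nonadjacent, so their vectors are orthonormal.
Bessel's inequality gives $\sum_{j\neq i}a_{ij}^2\leq1$, and hence
\[
A^{\circ2}=\sum_{i<j}a_{ij}^2(e_i+e_j)(e_i+e_j)^T
+\sum_i\Big(1-\sum_{j\neq i}a_{ij}^2\Big)e_ie_i^T
\]
has the required form.
\end{proof}

\section{Correlation matrices and undecidability}\label{S5}

The last display shows that $x^2$ only just preserves triangle-free
correlation matrices: the inequality $\sum_{j\neq i}a_{ij}^2\leq1$ is an
equality when the off-diagonal part of $A$ is an orthogonal matrix. We will
choose $p$ so that the row sums of $p[A]$ are close to maximal only for rows
of finitely many types. Orthogonality forces rows of these types to fit
together into a run of the machine $M$. Rows that start a run receive a small
bonus. If $M$ halts, the run closes up and the bonus destroys positivity. If
$M$ does not halt, the run must break down somewhere in a finite matrix, and
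we make it branch so that the cost of breaking down always exceeds the bonus.

\subsection{A local description of a computation}

Let $M$ have a one-way infinite tape, initially blank, and start at position
$0$ in a nonhalting state. For $0\leq i\leq n$, let the symbol $\sigma(n,i)$
record the content of position $i$ at time $n$, the control state if the head
is there, and whether $i=0$ (\emph{left end}) and whether $i=n$ (\emph{right
end}). These symbols lie in a finite alphabet $\Sigma$ and obey a \emph{local
rule}: $\sigma(n+1,i)$ is a function of $\sigma(n,i)$ and those of
$\sigma(n,i\pm1)$ that exist, and $\sigma(n+1,n+1)$ is a function of
$\sigma(n,n)$. Extend these functions arbitrarily to all tuples of symbols.

Let $\Gamma$ be the direct product of the free group on $\ga,\gb$ and the
infinite cyclic group on $\gd$. Put
\[
S:=\{1,\ga,\gb\}\cdot\{\gd^{-1},1,\gd\},\qquad D:=S^{-1}S\setminus\{1\},
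\]
so that $|S|=9$ and $|D|=34$. The homomorphism $\pi:\Gamma\to(\Z/5)^3$ sending
$\ga,\gb,\gd$ to the standard basis is injective on $S^{-1}S$.

\begin{definition}
A \emph{state} is either \emph{idle}, or an \emph{active} triple consisting of
a symbol in $\Sigma$, a \emph{letter} in $\{\ga,\gb,*\}$, and a \emph{flag} in
$\{0,1\}$. A \emph{site type} is a state together with a \emph{residue} in
$(\Z/5)^3$. It is a \emph{start type} if its state is $(\sigma(0,0),*,0)$.

There are $43$ \emph{slots}, written $[s]$ for $s\in S$ and $\langle g\rangle$
for $g\in D$. A \emph{label} is a pair consisting of a site type and a slot.
For a site type $\tau$, let $L(\tau)$ be its set of $43$ labels.

A \emph{hub type} $\kappa$ is a set $L(\kappa)$ of labels of one of the
following two kinds. A \emph{link} is a set
$\{(\tau,\langle g\rangle),(\tau',\langle g^{-1}\rangle)\}$, where the residue
of $\tau'$ is that of $\tau$ plus $\pi(g)$. A \emph{block} is a set
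$\{(\tau_s,[s]):s\in S\}$, where the residue of $\tau_s$ is that of $\tau_1$
plus $\pi(s)$, and where the following rules hold if $\tau_1$ is active with
symbol $\sigma$.
\begin{enumerate}
\item[(T1)] Unless $\sigma$ is a left end, $\tau_{\gd^{-1}}$ is active. Unless
$\sigma$ is a right end, $\tau_\gd$ is active and has the same flag as
$\tau_1$.
\item[(T2)] If $\sigma$ carries the head, then $\tau_1$ has flag $1$ exactly
when the control state is halting.
\item[(T3)] If $\tau_1$ has flag $0$ and $c\in\{\ga,\gb\}$, then $\tau_c$ is
active, has letter $c$, and has the symbol that the local rule computes from
$\tau_{\gd^{-1}},\tau_1,\tau_\gd$. If in addition $\sigma$ is a right end,
then $\tau_{c\gd}$ is active, has letter $c$, and has the symbol computed for
the new right end.
\end{enumerate}
\end{definition}

Choose rationals $\zeta_s>0$ for $s\in S$ and $\eta_g$ for $g\in D$ such that
\begin{equation}\label{Ecancel}
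\eta_g\eta_{g^{-1}}+\sum_{s\in S:\ sg\in S}\zeta_s\zeta_{sg}=0,\qquad g\in D,
\end{equation}
and such that any two of their absolute values differ by a factor of at least
$2$. To do so, take the $\zeta_s$ to be distinct powers of $2$, and then for
each pair $\{g,g^{-1}\}$ in turn take $\eta_g$ very large. Give the labels
$(\tau,[s])$ and $(\tau,\langle g\rangle)$ the values $\alpha_\tau\zeta_s$ and
$\alpha_\tau\eta_g$, and denote the value of a label $\ell$ by $\xi_\ell$. The
rationals $\alpha_\tau>0$ are chosen so far apart that any two of the numbers
$|\xi_\ell|$ differ by a factor of at least $2$. Consequently
\begin{equation}\label{Esuper}
\sum_{\ell':\ |\xi_{\ell'}|<|\xi_\ell|}\xi_{\ell'}^2\leq\tfrac13\xi_\ell^2
\qquad\text{for every label }\ell.
\end{equation}

\begin{lemma}\label{Lhalt}
If $M$ halts, there is a finite matrix $C$ with pairwise orthogonal rows and
the following properties. Each row has a site type, each column has a hub
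type, and some row has a start type. The nonzero entries of a row or column of
type $\tau$ are the numbers $\xi_\ell$ for $\ell\in L(\tau)$, each occurring
once.
\end{lemma}

\begin{proof}
Suppose $M$ halts at time $T$. Consider the elements $w\gd^i\in\Gamma$, where
$w$ is a word in the letters $\ga,\gb$ and $0\leq i\leq|w|\leq T$. As $\Gamma$
is residually finite, it has a finite quotient $Z$ through which $\pi$ factors
and in which these elements remain distinct. Give each $v\in Z$ the residue
$\pi(v)$. Give $w\gd^i$ the symbol $\sigma(|w|,i)$, the last letter of $w$
(or $*$ if $w$ is empty), and the flag $1$ exactly when $|w|=T$. Let all other
elements be idle. This defines a site type $\tau(v)$ for each $v\in Z$.

Index the rows by $Z$. For each $v\in Z$, take a column with the value of
$(\tau(vs),[s])$ in row $vs$, for all $s\in S$. These labels form a block. For
each unordered pair $\{v,vg\}$ with $g\in D$, take a column with the values of
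$(\tau(v),\langle g\rangle)$ and $(\tau(vg),\langle g^{-1}\rangle)$ in rows
$v$ and $vg$. Two distinct rows meet only if they are of the form $v,vg$ with
$g\in D$, and then they are orthogonal by \eqref{Ecancel}.
\end{proof}

\subsection{Construction of the polynomial}

Let $\theta>0$ be a small rational. The constants in the $O$-notation below,
and the required smallness of $\theta$, are computable from $M$. For any type
$\tau$ put $m_\tau:=\sum_{\ell\in L(\tau)}\xi_\ell^2$. For a site type put
$n_\tau:=1+\theta^2m_\tau$, and write $n_\ell:=n_\tau$ for $\ell\in L(\tau)$.
For labels $\ell$, site types $\tau$, and hub types $\kappa$, define
\[
\lambda_\ell:=-\frac{2\theta\xi_\ell}{n_\ell},\qquad
\mu_\tau:=1-\frac{2}{n_\tau},\qquad
\mu_\kappa:=1-2\theta^2\sum_{\ell\in L(\kappa)}\frac{\xi_\ell^2}{n_\ell}.
\]
Add one more type, the \emph{void} type, with no labels and with $\mu:=1$. We
call $\mu_\tau$ the \emph{signature} of the type $\tau$. It is negative
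exactly for site types, and for every type
\begin{equation}\label{Emass}
|\mu_\tau|=1-2\theta^2m_\tau+O(\theta^4),\qquad
\mu_\tau^2+\sum_{\ell\in L(\tau)}\lambda_\ell^2=1+O(\theta^4).
\end{equation}
For site types the last sum is exactly $1$. Let $\mathcal J$ be the finite set
of all sums of at most nine numbers $-2\theta^2\xi_\ell\xi_{\ell'}/n_\ell$,
including the empty sum $0$.

The \emph{bands} are the open intervals of radius $\theta^6$ around the
numbers $\lambda_\ell$ and $\mu_\tau$. By \eqref{Esuper}, different sets of
labels have different sums $\sum\xi_\ell^2$. So for small $\theta$, the bands
have disjoint closures, and these avoid $\mathcal J$. Fix an integer
$N\geq44$ such that every vector of norm at most $1$ has at most $N$
coordinates in bands. At most one coordinate lies in the band of a signature.

List the labels as $\ell_1,\ell_2,\dots$ by increasing $|\xi_\ell|$, and put
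$\omega_{\ell_i}:=\omega(N+1)^{i-1}$. Here $\omega>0$ is a rational so small
that $N\omega_\ell\leq1/4$ for all $\ell$. Define a step function
$\beta\geq0$ by
\[
\beta:=\omega_\ell\ \text{ on the band of }\lambda_\ell,\qquad
\beta:=\frac12-\sum_{\ell\in L(\tau)}\omega_\ell\ \text{ on the band of }\mu_\tau,
\]
and $\beta:=0$ elsewhere. Note that $\beta\geq\omega$ on every band.

A vector $b$ with $\|b\|\leq1$ is \emph{good of type $\tau$} if
$\|b\|^2\geq1-\theta^6$, and if $b$ has exactly one coordinate in the band of
$\mu_\tau$, exactly one in the band of $\lambda_\ell$ for each
$\ell\in L(\tau)$, and no others in bands. By \eqref{Emass},
\begin{equation}\label{Erest}
\begin{gathered}
\text{the coordinates of a good vector outside the bands have norm }O(\theta^2),\\
\text{and norm }O(\theta^3)\text{ if its type is a site type.}
\end{gathered}
\end{equation}

\begin{lemma}\label{Lknap}
Put $\delta:=\min(\omega,\theta^6/2)$. If $\|b\|\leq1$, then
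$\sum_j\big(\tfrac12b_j^2+\beta(b_j)\big)\leq1$. If $b$ is not good, this sum
is at most $1-\delta$.
\end{lemma}

\begin{proof}
If no coordinate lies in the band of a signature, the sum is at most $3/4$.
Otherwise, let one lie in the band of $\mu_\tau$, and let $\nu_\ell\leq N$
coordinates lie in the band of $\lambda_\ell$. From $\|b\|\leq1$ and
\eqref{Emass} we get $\sum_\ell\nu_\ell\xi_\ell^2\leq m_\tau+O(\theta^2)$.

If $\nu$ is the indicator function of $L(\tau)$, the sum in the lemma equals
$\frac12\|b\|^2+\frac12$, and we are done. If not, let $\ell_i$ be the last
label at which $\nu$ differs from this indicator. If $\nu$ were larger there,
\eqref{Esuper} would give
$\sum_\ell\nu_\ell\xi_\ell^2\geq m_\tau+\frac23\xi_{\ell_i}^2$, which is
impossible for small $\theta$. So $\nu$ is smaller there, and
\[
\sum_j\beta(b_j)\leq\frac12-\omega_{\ell_i}+N\sum_{i'<i}\omega_{\ell_{i'}}
=\frac12-\omega.\qedhere
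\]
\end{proof}

Let $\chi$ be the indicator function of the union of the bands of the
signatures of start types. Put
\[
\epsilon:=\frac{\delta}{7N^6},\qquad
P(x):=\tfrac12x^2+\beta(x)+\epsilon\chi(x).
\]
Let $\mathcal F\subset\Q\cap[-1,1]$ be the finite set consisting of
$\mathcal J$, the $\lambda_\ell$, and the signatures. It contains $0$ and $1$,
and $P(0)=0$, $P(1)=1$.

\begin{lemma}\label{Lpoly}
One can compute $p\in\Q[x]$ with $0\leq p\leq P$ on $[-1,1]$ and $p=P$ on
$\mathcal F$.
\end{lemma}

\begin{proof}
The function $Q:=P/x^2\geq1/2$ is lower semicontinuous. Near each point of
$\mathcal F$ it agrees with a rational function over $\Q$ without a pole
there. Let $H\in\Q[x]$ have the same values and first derivatives as $Q$ on
$\mathcal F$, and put $\Pi:=\prod_{x_0\in\mathcal F}(x-x_0)^2$. On $[-1,1]$,
the function $(H-Q)/\Pi$ is real-valued and upper semicontinuous. It is
strictly smaller than $H/\Pi$, which is continuous with values in
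$(-\infty,\infty]$. A partition of unity gives a continuous function strictly
between the two. By compactness and the Weierstrass theorem, some $q\in\Q[x]$
also lies between them. Then $p:=x^2(H-\Pi q)$ has the required properties.
These properties are decidable by Sturm's theorem, so such a $p$ can be found
by enumerating $\Q[x]$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

We show that the polynomial $p$ of Lemma \ref{Lpoly} has both properties.

\begin{proof}[Proof of Theorem \ref{thmC}\textup{(2)}]
Suppose $M$ halts, and take $C$ from Lemma \ref{Lhalt}. Work in the space with
an orthonormal basis $e_v,e_j$ indexed by the rows $v$ and the columns $j$ of
$C$. The vectors $w_v:=e_v+\theta\sum_jC_{vj}e_j$ are pairwise orthogonal,
with $\|w_v\|^2=n_{\tau(v)}$. Hence
\[
B:=\Id-2\sum_v\frac{w_vw_v^T}{\|w_v\|^2}
\]
is symmetric and orthogonal. A row of $B$ whose index has type $\tau$ contains
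$\mu_\tau$ on the diagonal, and $\lambda_\ell$ once for each
$\ell\in L(\tau)$. Its other entries lie in $\mathcal J$. It has at most
$1+9+9\cdot42<400$ nonzero entries.

It follows that $p[B]=P[B]$, and that each row sum of this matrix equals $1$,
except that it equals $1+\epsilon$ for start types. The correlation matrix
$A:=\left(\begin{smallmatrix}\Id&B\\B&\Id\end{smallmatrix}\right)$ has zeros
according to a bipartite graph of maximum degree at most $400$, and the
quadratic form of $p[A]$ is negative at $({\bf 1},-{\bf 1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}\textup{(1)}]
Suppose $M$ does not halt. Let $G$ be triangle-free, and let $A\in\bp_G(\R)$
be the Gram matrix of unit vectors ${\bf x}_v$. The vectors at the neighbors
of $v$ are orthonormal, so $b_v:=(a_{vj})_{j\neq v}$ satisfies
\[
\Big\|{\bf x}_v-\sum_{j\neq v}a_{vj}{\bf x}_j\Big\|^2=1-\|b_v\|^2.
\]
Call the vertex $v$ \emph{good} if $b_v$ is good, and \emph{bad} otherwise. A
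good vertex is a \emph{site} or a \emph{hub} if its type is a site type or a
hub type. Let $v$ be good, and let $v'\neq v$ have a common neighbor with $v$.
Then $a_{vv'}=0$, so taking the inner product with ${\bf x}_{v'}$ gives
\begin{equation}\label{Eorth}
\Big|\sum_{j\neq v,v'}a_{vj}a_{v'j}\Big|\leq\theta^3.
\end{equation}

An edge is \emph{marked} if its entry lies in a band. It is then a
\emph{signature edge} or a \emph{label edge}. Distances are measured in the
graph of marked edges, whose degrees are at most $N$. A vertex is
\emph{$n$-safe} if all vertices within distance $n$ of it are good, and
\emph{safe} if it is $5$-safe. A good vertex $v$ has one signature edge, and
we denote its other end by $v^*$. If $v^*$ is good, it has the same type as
$v$. We divide the proof into five steps.\medskip

\noindent{\bf Step 1:} \emph{A label edge between $1$-safe vertices joins a
site to a hub.}

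Suppose that $u,v$ are joined by an edge with label $\ell$, and are both sites
or both hubs. Their signatures are then $\pm1+O(\theta^2)$ with the same sign.
Apply \eqref{Eorth} to $v$ and $u^*$. The term $j=u$ is
$\pm\lambda_\ell+O(\theta^2)$, and the term $j=v^*$ is
$\pm a_{u^*v^*}+O(\theta^2)$, with that sign in both. The remaining terms sum
to $O(\theta^2)$ by the Cauchy--Schwarz inequality. Hence
$a_{u^*v^*}=-\lambda_\ell+O(\theta^2)$. But $u^*$ is good, so by \eqref{Erest}
this entry lies in a band or is $O(\theta^2)$. For small $\theta$ this is
impossible, since no label has the value $-\xi_\ell$.\medskip

\noindent{\bf Step 2:} \emph{Let $v\neq v'$ be $2$-safe sites. Then
$\sum\xi_\ell\xi_{\ell'}=0$, where the sum runs over the vertices joined to
$v$ and to $v'$ by label edges, with labels $\ell$ and $\ell'$.}

If the sum is not empty, apply \eqref{Eorth}. There is no label edge between
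$v'$ and $v^*$ by Step 1, and no signature edge since $v'\neq v$. So
$a_{v'v^*}=O(\theta^3)$ by \eqref{Erest}, and similarly with $v$ and $v'$
exchanged. Again by \eqref{Erest}, all other terms involving an unmarked edge
sum to $O(\theta^3)$. Thus $4\theta^2\sum\xi_\ell\xi_{\ell'}=O(\theta^3)$. The
sum has at most $43$ terms, so it lies in a finite set independent of
$\theta$. It therefore vanishes when $\theta$ is small.\medskip

\noindent{\bf Step 3:} \emph{The elements of $S$ act on safe sites.}

Let $v$ be a $3$-safe site. By Step 1, its edge in slot $[1]$ leads to a hub,
whose type is a block $\{(\tau_s,[s])\}$. The edge of this hub in slot $[s]$
leads to a site of type $\tau_s$, which we denote by $v\cdot s$. The map
$v\mapsto v\cdot s$ is injective, since a good vertex has at most one edge in
each slot. If $v$ is safe, then $v\cdot s$ is $3$-safe, and we claim that
\begin{equation}\label{Eaction}
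(v\cdot s)\cdot g=v\cdot(sg)\qquad\text{whenever }s,g,sg\in S.
\end{equation}

We may assume $g\neq1$. The residues of $y:=v\cdot s$ and $y':=v\cdot(sg)$
differ by $\pi(g)$, and $\pi$ is injective on $S^{-1}S$. So any hub joined to
$y$ and $y'$ by label edges uses either a pair of slots $[s_1],[s_1g]$ or the
pair $\langle g\rangle,\langle g^{-1}\rangle$. Each slot occurs only once at
$y$. Hence the sum in Step 2 for $y,y'$ is a positive multiple of a nonempty
subsum of \eqref{Ecancel}. All terms of \eqref{Ecancel} but one are positive,
so the only vanishing nonempty subsum is the whole sum. In particular the term
$s_1=1$ occurs, which says that $y\cdot g=y'$.\medskip

\noindent{\bf Step 4:} \emph{Each safe start site generates a branching run of
$M$.}

Let $o$ be a safe site of start type. For certain words $w$ in the letters
$\ga,\gb$ we define a \emph{row} of sites $z_o(w,i)$, $0\leq i\leq|w|$. The
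row of the empty word consists of $o$. If the row of $w$ is defined and all
its sites are safe, then for both $c\in\{\ga,\gb\}$ we put
\[
z_o(wc,i):=z_o(w,i)\cdot c\quad(0\leq i\leq|w|),\qquad
z_o(wc,|w|+1):=z_o(w,|w|)\cdot(c\gd).
\]
All these sites are $3$-safe. We claim that in every defined row, $z_o(w,i)$
is active, has symbol $\sigma(|w|,i)$, and has as its letter the last letter
of $w$ (or $*$ if $w$ is empty). We also claim that
\begin{equation}\label{Erow}
z_o(w,i)\cdot\gd=z_o(w,i+1),\qquad z_o(w,i+1)\cdot\gd^{-1}=z_o(w,i)
\qquad(0\leq i<|w|).
\end{equation}

Assume this for a row $w$ of safe sites, and let $v:=z_o(w,i)$. Then
$z_o(wc,i+1)=v\cdot(c\gd)$. This is the definition if $i=|w|$, and otherwise
it follows from \eqref{Erow} and \eqref{Eaction}, as $\gd c=c\gd$. Two more
applications of \eqref{Eaction} give \eqref{Erow} for the row $wc$. By (T1),
the flag is constant along the row $w$. By (T2) it is $0$, since $M$ does not
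halt. So (T3) gives the stated symbols and letters in the row $wc$.

Next, the map $(o,w,i)\mapsto z_o(w,i)$ is injective. Indeed, given the site
$z_o(w,i)$, apply $\gd^{-1}$ until the symbol is a left end. This recovers $i$
and $z_o(w,0)$. If the letter of $z_o(w,0)$ is $*$, then $w$ is empty and this
site is $o$. Otherwise $w=w'c$, where $c$ is that letter. Then $z_o(w',0)$ is
determined, because $v\mapsto v\cdot c$ is injective, and we repeat.

Since $G$ is finite, the words whose rows are defined form a finite tree
$\mathcal T_o$. Each of its nodes has two children or none, and the row of
each leaf contains a vertex that is not safe.\medskip

\noindent{\bf Step 5:} \emph{The defects outweigh the bonus.}

The estimate in this step is a discrete Hardy inequality, proved by the flow
argument that underlies the transience of trees \cite{Lyons}. For a function
$\varphi\geq0$ on the vertices, put
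\[
\cD:=\sum_{\{u,v\}\text{ marked}}(\varphi(u)-\varphi(v))^2
+\sum_{v\text{ bad}}\varphi(v)^2.
\]
A vertex that is not safe is joined to a bad vertex by a marked path of length
at most $5$. The Cauchy--Schwarz inequality along such paths, together with
the degree bound $N$, gives
\begin{equation}\label{Elocal}
\sum_{v\text{ not safe}}\varphi(v)^2
+\sum_{\{u,v\}\text{ at distance}\leq2}(\varphi(u)-\varphi(v))^2
\leq(12N^5+4N)\cD\leq N^6\cD.
\end{equation}

For $w\in\mathcal T_o$, let $E(o,w)$ be the sum of the following terms: the
squared differences of $\varphi$ between consecutive sites in the row of $w$;
the squared difference between $z_o(w,0)$ and $z_o(w',0)$, if $w$ has a parent
$w'$; and $\varphi(v)^2$ for the sites $v$ in the row that are not safe. By
the injectivity in Step 4, and by \eqref{Elocal},
$\sum_{o,w}E(o,w)\leq N^6\cD$.

Given a leaf of $\mathcal T_o$, walk from $o$ along the left ends of the rows
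down to that leaf, and then along its row to a site that is not safe. This
bounds $\varphi(o)$ by $\sum_w\sqrt{(|w|+2)E(o,w)}$, summed over the prefixes
$w$ of the leaf. Average over the leaves, giving a leaf of length $n$ the
weight $2^{-n}$. The leaves with prefix $w$ have total weight $2^{-|w|}$, so
\[
\varphi(o)^2\leq
\Big(\sum_{w\in\mathcal T_o}2^{-|w|}\sqrt{(|w|+2)E(o,w)}\Big)^2
\leq\sum_{n\geq0}\frac{n+2}{2^n}\sum_{w\in\mathcal T_o}E(o,w)
=6\sum_{w\in\mathcal T_o}E(o,w).
\]
Let $V_0$ be the set of vertices $v$ with $\chi(a_{vj})=1$ for some
$j\neq v$. Each such vertex is either a safe site of start type or is not
safe. Therefore
\begin{equation}\label{Ehardy}
\sum_{v\in V_0}\varphi(v)^2\leq7N^6\cD.
\end{equation}

Finally, let $y$ be any real vector indexed by the vertices, and put
$\varphi(v):=|y_v|$. We use $p(1)=1$ and $0\leq p\leq P$, then Lemma
\ref{Lknap} and the bound $P\geq\omega\geq\delta$ on the bands, and then
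\eqref{Ehardy}:
\begin{align*}
y^Tp[A]y
&\geq\sum_v\varphi(v)^2-\sum_{u\neq v}P(a_{uv})\varphi(u)\varphi(v)\\
&=\sum_v\Big(1-\sum_{j\neq v}P(a_{vj})\Big)\varphi(v)^2
+\sum_{\{u,v\}}P(a_{uv})(\varphi(u)-\varphi(v))^2\\
&\geq\delta\cD-\epsilon\sum_{v\in V_0}\varphi(v)^2
\ \geq\ (\delta-7N^6\epsilon)\cD=0.
\end{align*}
Thus $p[A]\succeq0$. The last assertion of Theorem \ref{thmC} follows from the
undecidability of the halting problem.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{thmA}(b) remains true with
``$r$-colorable'' replaced by ``$K_{r+1}$-free''. It would suffice to show
that for every $K_{r+1}$-free graph $G$ and every $A\in\bp_G(\R)$, the matrix
$A^{\circ r}$ is a sum of positive semidefinite matrices supported on cliques.
For $r=2$ this is the decomposition used in Section \ref{S4}.
\end{remark}

\end{document}
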